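\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\quinv}{quinv}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

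\begin{document}

\title[Reduced partition function of the multispecies TAZRP]
{Reduced partition function of the\\ multispecies inhomogeneous TAZRP}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the $n$-species totally asymmetric zero range process on a ring of $L$ sites,
with an interaction parameter $t$ and inhomogeneities $x_1,\ldots,x_L$.
Its stationary weights are generating functions of tableaux, and they add up to a modified
Macdonald polynomial at $q=1$.
The queue operator that adds a new species is shown to be injective whenever $t$ is not a root of unity.
It follows that, when every species is present, the stationary weights have no common zero
other than $x_1=\cdots=x_L=0$.
This proves the conjecture of Ayyer, Mandelshtam and Martin that the partition function is reduced,
and shows that it stays reduced at every fixed $t\ge 0$ other than $t=1$.
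\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A totally asymmetric zero range process (TAZRP) is a system of particles hopping in one direction
along a lattice, at rates that depend only on the content of the departure site \cite{S70,EH05}.
With one species of particles, its stationary distribution on a ring has product form.
With several species this is no longer so, and the stationary distribution has been described
by multiline queues, matrix products and vertex models;
see for instance \cite{ANP23,AMM24,KMO16,KOW17}.

This paper concerns the $n$-species TAZRP of \cite{T15,AMM24} on a ring of $L$ sites.
The rates depend on a parameter $t\ge0$ and on inhomogeneities $x_1,\ldots,x_L>0$.
A sector is specified by the numbers $\bm=(m_1,\ldots,m_n)$ of particles of each species,
or equivalently by the partition $\lambda=\langle 1^{m_1},\ldots,n^{m_n}\rangle$.
It is called \emph{compressed} if $m_1,\ldots,m_n\ge1$.
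Ayyer, Mandelshtam and Martin \cite{AMM24} proved that the stationary probability of a
configuration $\sigma$ is $W_\bm(\sigma)/Z_\bm$, where
$W_\bm(\sigma)\in\Z[t,x_1,\ldots,x_L]$ is a sum over tableaux and the partition function
\begin{align}\label{Z0}
Z_\bm=\sum_\sigma W_\bm(\sigma)=\widetilde H_\lambda(x_1,\ldots,x_L;1,t)
\end{align}
is a modified Macdonald polynomial at $q=1$.

A normalization factor is intrinsic to a Markov chain only if it is \emph{reduced},
that is, if the weights have no common factor.
This matters, for example, when its zeros are used to locate phase transitions \cite{BE02}.
It was conjectured in \cite[Conjecture~6.3]{AMM24} that \eqref{Z0} is reduced in every compressed sector.
We prove this conjecture in a stronger form.

Our tool is the \emph{queue operator} $\QQ$, which adds the weakest species to a system
with multiplicity $\bm'=(m_2,\ldots,m_n)$:
\begin{align}\label{rec0}
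W_\bm(\sigma)=x^\sigma\sum_{\rho}\QQ(\sigma,\rho)\,W_{\bm'}(\rho).
\end{align}
Here $x^\sigma$ is a monomial and the entries of $\QQ$ depend on $t$ only.
Let $\QQ_s$ be the square submatrix formed by the rows $\sigma$ in which all the new particles
sit at the site $s$.
The first main result (Theorem~\ref{th:inj}) states that, for $m_1\ge1$,
\begin{align}\label{det0}
\det\QQ_s\quad\text{divides a power of}\quad\prod_{j=m_1}^{m_1+\cdots+m_n-1}(t^j-1).
\end{align}
In particular $\QQ$ is injective when $t$ is not a root of unity.
The reason is that, once particles of the same species are given labels,
$\QQ_s$ becomes a product of block diagonal matrices,
and each block is inverted by a two-term relation.

The second main result (Theorem~\ref{th:zero}) is that, in a compressed sector and for any
$t\in\C$ that is not a root of unity,
\begin{align}\label{zero0}
W_\bm(\sigma)=0\ \text{ for all }\sigma
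\quad\Longleftrightarrow\quad x_1=\cdots=x_L=0 .
\end{align}
This is much more than coprimality, which only asks that the common zeros have codimension at least two.
Unlike coprimality, it survives specialization of the parameters.

The third main result (Theorem~\ref{th:red}) determines the greatest common divisor of the weights
in an arbitrary sector with $L\ge2$:
\begin{align}\label{gcd0}
\gcd_\sigma W_\bm(\sigma)=\prod_{\alpha\,:\,m_\alpha=0}R_{m_\alpha+\cdots+m_n}(x_1,\ldots,x_L;t),
\end{align}
where $R_N$ is the multivariate Rogers--Szeg\H o polynomial \eqref{RS}.
In a compressed sector the product is empty, which is the conjecture.
The formula \eqref{gcd0} also holds in $\C[x_1,\ldots,x_L]$ for each fixed $t\ge0$ with $t\neq1$.
At $t=1$ it fails as soon as two different species are present.

Queueing constructions of multispecies stationary distributions go back to Ferrari and Martin \cite{FM07}.
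They were extended to the asymmetric exclusion process in \cite{PEM09,Mar20}
and to zero range processes in \cite{KMO16,AMM24}.
The view of a queue as a linear map between sectors was developed for exclusion processes in \cite{AAMP11}.
Such constructions give a common denominator, but not necessarily the least one.
Martin \cite{Mar20} observed that his denominator for the asymmetric exclusion process
has a superfluous factor already on four sites.
For an inhomogeneous multispecies TASEP, Cantini \cite[Theorem~18]{C16} proved coprimality
by exhibiting two explicit weights with no common factor.
Our argument does not require any individual weight to be evaluated.
The only external result on which the main theorems depend is the tableau formula of \cite{AMM24},
stated below as Theorem~\ref{th:amm}.

The paper is organized as follows.
Section~\ref{sec:model} recalls the model, the tableau formula and the conjecture.
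Section~\ref{sec:queue} introduces the queue operator and derives \eqref{rec0}.
Section~\ref{sec:inj} proves \eqref{det0}.
Section~\ref{sec:red} deduces \eqref{zero0} and \eqref{gcd0},
and ends with some consequences for specialized rates.

\section{$n$-species inhomogeneous TAZRP}\label{sec:model}

\subsection{Preliminary}

The sites are the elements of $[L]=\{1,\ldots,L\}$, taken modulo $L$.
For $a,b\in[L]$, the \emph{arc} $(b,a)$ is the set of terms of the sequence
$b+1,b+2,\ldots$ that come before the first occurrence of $a$.
Thus
\begin{align}\label{arc}
b\notin(b,a),\qquad (b,b+1)=\emptyset,\qquad (b,b)=[L]\setminus\{b\}.
\end{align}
We put $(b,a]=(b,a)\sqcup\{a\}$.
For $\eta\in(\Z_{\ge0})^L$ and $I\subseteq[L]$, set $\eta_I=\sum_{i\in I}\eta_i$ and $|\eta|=\eta_{[L]}$.
The unit vectors are $\be_1,\ldots,\be_L$.
The convention $t^0=1$ is used also at $t=0$.

With $(t)_k=\prod_{j=1}^k(1-t^j)$, the $t$-multinomial coefficients and the
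Rogers--Szeg\H o polynomials are
\begin{align}\label{RS}
\tbin{N}{\eta}=\frac{(t)_N}{(t)_{\eta_1}\cdots(t)_{\eta_L}},
\qquad
R_N=R_N(x_1,\ldots,x_L;t)=\sum_{|\eta|=N}\tbin{N}{\eta}x_1^{\eta_1}\cdots x_L^{\eta_L}.
\end{align}

\subsection{Definition of the model}

Let $\bm=(m_1,\ldots,m_n)\in(\Z_{\ge0})^n$ with $m_n\ge1$, and set
\begin{align}\label{Na}
N_\alpha=m_\alpha+\cdots+m_n\quad(1\le\alpha\le n),\qquad N_{n+1}=0 .
\end{align}
The $N_\alpha$ are the parts of the partition conjugate to
$\lambda=\langle1^{m_1},\ldots,n^{m_n}\rangle$.
The set of configurations is
\begin{align}\label{Sm}
\Sec(\bm)=\{\sigma=(\sigma_{i,\alpha})\in(\Z_{\ge0})^{L\times n}\mid
\sigma_{1,\alpha}+\cdots+\sigma_{L,\alpha}=m_\alpha\ (1\le\alpha\le n)\},
\end{align}
where $\sigma_{i,\alpha}$ is the number of particles of species $\alpha$ at the site $i$.
The TAZRP is the continuous-time Markov chain on $\Sec(\bm)$ in which a particle of species $\alpha$
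moves from $i$ to $i+1$ at total rate
\begin{align}\label{rate}
x_i^{-1}\,t^{\sigma_{i,\alpha+1}+\cdots+\sigma_{i,n}}\,\bigl(1+t+\cdots+t^{\sigma_{i,\alpha}-1}\bigr).
\end{align}
The rate is zero if $\sigma_{i,\alpha}=0$.

It is convenient to label the particles by $1,\ldots,N_1$, the particle $j$ having species $\lambda_j$.
Their positions then form a \emph{word} $\bb=(b_1,\ldots,b_{N_1})\in[L]^{N_1}$.
Forgetting the labels defines a surjection
\begin{align}\label{pi}
\pi:[L]^{N_1}\longrightarrow\Sec(\bm),\qquad
\pi(\bb)_{i,\alpha}=\#\{j\mid b_j=i,\ \lambda_j=\alpha\}.
\end{align}
Two words have the same image if and only if they differ by permutations within the \emph{blocks}
$\{N_{\alpha+1}+1,\ldots,N_\alpha\}$, $1\le\alpha\le n$.
The monomial $x^\bb=x_{b_1}\cdots x_{b_{N_1}}$ depends only on $\sigma=\pi(\bb)$,
and we also denote it by $x^\sigma$.

\subsection{Stationary weights}

A \emph{tableau} is a tuple $T=(\bb^{(1)},\ldots,\bb^{(n)})$ of words $\bb^{(\alpha)}\in[L]^{N_\alpha}$.
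We draw them as left-justified rows, with $\bb^{(1)}$ at the bottom.
Take two cells in one row, with entries $b$ on the left and $c$ on the right.
They form a \emph{queue inversion} \cite{AMM23,AMM24} in the following cases.
\begin{itemize}
\item The left cell has an entry $a$ directly above it, and
$a<b<c$, or $b<c<a$, or $c<a<b$, or $a=b\neq c$.
\item The left cell has no cell above it, and $b<c$.
\end{itemize}
The first condition means $c\in(b,a)$, and the second means $c\in(b,1)$.
Hence the number of queue inversions is
\begin{align}\label{quinv}
\quinv(T)=\sum_{\alpha=1}^n
\#\bigl\{1\le i<j\le N_\alpha\ \big|\ b^{(\alpha)}_j\in(b^{(\alpha)}_i,b^{(\alpha+1)}_i)\bigr\},
\end{align}
where $b_i^{(\alpha+1)}$ is read as $1$ for $i>N_{\alpha+1}$.
Define
\begin{align}\label{W}
W_\bm(\sigma)=\sum_{T\,:\,\pi(\bb^{(1)})=\sigma}t^{\quinv(T)}\,x^{\bb^{(1)}}\cdots x^{\bb^{(n)}},
\qquad
Z_\bm=\sum_{\sigma\in\Sec(\bm)}W_\bm(\sigma).
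\end{align}
These polynomials are homogeneous of degree $|\lambda|=N_1+\cdots+N_n$ in $x=(x_1,\ldots,x_L)$.

\begin{theorem}[{\cite[Theorem~1.1]{AMM24}}]\label{th:amm}
The stationary probability of $\sigma\in\Sec(\bm)$ in the TAZRP \eqref{rate} is $W_\bm(\sigma)/Z_\bm$,
and $Z_\bm=\widetilde H_\lambda(x_1,\ldots,x_L;1,t)$.
\end{theorem}

Since $Z_\bm$ is the sum of the weights, the least common denominator of the stationary probabilities
is $Z_\bm/\gcd_\sigma W_\bm(\sigma)$.
For $L=1$ there is only one configuration, so $L\ge2$ is understood in the following statement.

\begin{conjecture}[{\cite[Conjecture~6.3]{AMM24}}]\label{conj}
If $\bm$ is compressed, then the partition function $Z_\bm$ is reduced.
That is, the weights $W_\bm(\sigma)$, $\sigma\in\Sec(\bm)$, have greatest common divisor $1$.
\end{conjecture}

\begin{example}\label{ex:211}
Let $L=2$ and $\bm=(2,1)$, so that $\lambda=(2,1,1)$.
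We write a configuration by listing the species at each site. Then
\begin{align*}
W_\bm(211\,|\,\emptyset)&=x_1^3(x_1+x_2), &
W_\bm(\emptyset\,|\,211)&=x_2^3(x_1+x_2),\\
W_\bm(21\,|\,1)&=(1+t)x_1^2x_2(tx_1+x_2), &
W_\bm(1\,|\,21)&=(1+t)x_1x_2^2(x_1+tx_2),\\
W_\bm(2\,|\,11)&=x_1x_2^2(t^2x_1+x_2), &
W_\bm(11\,|\,2)&=x_1^2x_2(x_1+t^2x_2).
\end{align*}
Their sum is
\[
Z_\bm=(x_1+x_2)^2\bigl(x_1^2+(t+t^2)x_1x_2+x_2^2\bigr).
\]
All the weights are divisible by $x_1+x_2$ if $t=\pm1$.
For any other $t$, the probability of $(2\,|\,11)$ has a double pole along $x_1+x_2=0$.
\end{example}

\section{Queue operator}\label{sec:queue}

\subsection{Elementary matrix $M_\eta$}

For $\eta\in(\Z_{\ge0})^L$, let $M_\eta$ be the $L\times L$ matrix with entries
\begin{align}\label{M}
M_\eta(b,a)=t^{\eta_{(b,a)}}\qquad(a,b\in[L]).
\end{align}
By \eqref{arc}, its row $b$ does not depend on $\eta_b$.
We need two properties of these matrices.

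\begin{lemma}\label{le:inv}
For all $a,b\in[L]$,
\begin{align}\label{two}
M_\eta(b-1,a)-t^{\eta_b}M_\eta(b,a)=(1-t^{|\eta|})\,\delta_{a,b}.
\end{align}
If $|\eta|\ge1$, then $\det M_\eta=(t^{|\eta|}-1)^{L-1}$.
\end{lemma}

\begin{proof}
If $a\neq b$, then $(b-1,a)=\{b\}\sqcup(b,a)$, so the left side of \eqref{two} vanishes.
If $a=b$, it equals $1-t^{\eta_b}t^{|\eta|-\eta_b}$ by \eqref{arc}.

The relation \eqref{two} reads $DM_\eta=(1-t^{|\eta|})\mathrm{Id}$,
where $D(b,c)=\delta_{c,b-1}-t^{\eta_b}\delta_{c,b}$.
This cyclic bidiagonal matrix has determinant $(-1)^{L-1}(1-t^{|\eta|})$,
which is nonzero in $\Z[t]$ for $|\eta|\ge1$.
The formula for $\det M_\eta$ follows.
\end{proof}

\begin{lemma}\label{le:ex}
For $b\neq c$, the quantity
\begin{align}\label{E}
E(a,a')=M_{\eta+\be_c}(b,a)\,M_\eta(c,a')+M_{\eta+\be_b}(c,a)\,M_\eta(b,a')
\end{align}
is symmetric in $a$ and $a'$.
\end{lemma}

\begin{proof}
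Split the ring into $X=(b,c]$ and $Y=(c,b]$, and put $u=t^{\eta_Y}$ and $v=t^{\eta_X}$.
For $a\in X$ we have $c\notin(b,a)$ and $(c,a)=Y\sqcup(b,a)$, and we set $\phi(a)=M_\eta(b,a)$.
For $a\in Y$ we have $b\notin(c,a)$ and $(b,a)=X\sqcup(c,a)$, and we set $\phi(a)=M_\eta(c,a)$.
Since $c\in X$ and $b\in Y$, this gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & M_\eta(b,a) & M_\eta(c,a) & M_{\eta+\be_c}(b,a) & M_{\eta+\be_b}(c,a)\\ \hline
a\in X & \phi(a) & u\,\phi(a) & \phi(a) & tu\,\phi(a)\\
a\in Y & v\,\phi(a) & \phi(a) & tv\,\phi(a) & \phi(a)
\end{array}
\]
Substituting into \eqref{E}, we find
\[
E(a,a')=\phi(a)\phi(a')\times
\begin{cases}
(1+t)u & \text{if } a,a'\in X,\\
(1+t)v & \text{if } a,a'\in Y,\\
1+tuv & \text{otherwise},
\end{cases}
\]
which is symmetric.
\end{proof}

\subsection{Definition of the queue operator}

Write $N=N_1$ and $K=N_2$.
Let $\bm'=(m_2,\ldots,m_n)$, with the species renumbered $1,\ldots,n-1$.
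Its words lie in $[L]^K$, and its blocks are the blocks of $\bm$ contained in $\{1,\ldots,K\}$.
We denote the map \eqref{pi} for $\bm'$ again by $\pi$.
If $n=1$, then $\Sec(\bm')$ consists of the empty configuration, which has weight $1$.

For $\bb\in[L]^N$ and $\ba\in[L]^K$, set $a_i=1$ for $i>K$ and define
\begin{align}\label{Qw}
Q(\bb,\ba)=\prod_{i=1}^N M_{\be_{b_{i+1}}+\cdots+\be_{b_N}}(b_i,a_i).
\end{align}
By \eqref{quinv}, $Q(\bb^{(1)},\bb^{(2)})$ is the contribution of the bottom row to $t^{\quinv(T)}$.

The next proposition allows us to remove the labels.
It is the zero range counterpart of the fact that customers of the same class may be served
in any order \cite{Mar20}.
Summing over the distinct orderings of the outgoing indices, so that the order of the incoming ones
becomes irrelevant, is also the standard mechanism of symmetric fusion \cite{KRS81}.

\begin{proposition}\label{pr:lump}
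For $\sigma\in\Sec(\bm)$ and $\ba\in[L]^K$, the sum
\begin{align}\label{QQ}
\QQ(\sigma,\rho)=\sum_{\bb\,:\,\pi(\bb)=\sigma}Q(\bb,\ba)\ \in\Z[t]
\end{align}
depends on $\ba$ only through $\rho=\pi(\ba)\in\Sec(\bm')$. Moreover,
\begin{align}\label{rec}
W_\bm(\sigma)=x^\sigma\sum_{\rho\in\Sec(\bm')}\QQ(\sigma,\rho)\,W_{\bm'}(\rho).
\end{align}
\end{proposition}

\begin{proof}
For the first claim, it is enough to show that the sum is unchanged when $a_i$ and $a_{i+1}$
are exchanged, where $i$ and $i+1\le K$ lie in the same block.
The exchange of $b_i$ and $b_{i+1}$ is an involution on $\pi^{-1}(\sigma)$.
We sum over each of its orbits separately.

The factors of \eqref{Qw} with index other than $i$ and $i+1$ are constant on an orbit,
and they do not involve $a_i$ or $a_{i+1}$.
Put $\eta=\be_{b_{i+2}}+\cdots+\be_{b_N}$.
If $b_i=b_{i+1}=b$, the orbit is a single word, and the two remaining factors give
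\[
M_{\eta+\be_b}(b,a_i)\,M_\eta(b,a_{i+1})=M_\eta(b,a_i)\,M_\eta(b,a_{i+1}).
\]
If $\{b_i,b_{i+1}\}=\{b,c\}$ with $b\neq c$, then their sum over the orbit is $E(a_i,a_{i+1})$ in \eqref{E}.
Both expressions are symmetric in $a_i$ and $a_{i+1}$, the second by Lemma~\ref{le:ex}.

To obtain \eqref{rec}, write a tableau for $\bm$ as its bottom row $\bb$ together with
a tableau for $\bm'$, whose bottom row we call $\ba$.
In \eqref{W}, sum first over $\bb$, and then over the tableaux for $\bm'$ with $\pi(\ba)=\rho$.
\end{proof}

We call the matrix $\QQ=(\QQ(\sigma,\rho))$ the \emph{queue operator}.
It does not depend on $x$.

\subsection{Partition function}

The following factorization is known (see \cite[Sec.~6]{AMM24}).
We include a proof, since it is immediate from Lemma~\ref{le:inv}.

\begin{proposition}\label{pr:Z}
$Z_\bm=R_{N_1}R_{N_2}\cdots R_{N_n}$.
\end{proposition}

\begin{proof}
Summing \eqref{two} over $b$ gives
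\begin{align}\label{col}
\sum_{b=1}^L(1-t^{\eta_b})\,M_\eta(b,a)=1-t^{|\eta|}.
\end{align}
We claim that, for any $a_1,\ldots,a_N\in[L]$, the sum of the product \eqref{Qw} over all $\bb$
with $\be_{b_1}+\cdots+\be_{b_N}=\eta$ is $\tbin{N}{\eta}$.
Fix $b_1=b$. By induction on $N$, the sum over $b_2,\ldots,b_N$ is
\[
M_{\eta-\be_b}(b,a_1)\tbin{N-1}{\eta-\be_b}
=M_\eta(b,a_1)\,\frac{1-t^{\eta_b}}{1-t^N}\tbin{N}{\eta}.
\]
The right side vanishes when $\eta_b=0$, so the claim follows from \eqref{col}.
Hence $\sum_\sigma x^\sigma\QQ(\sigma,\rho)=R_{N_1}$ for every $\rho$,
and \eqref{rec} gives $Z_\bm=R_{N_1}Z_{\bm'}$.
\end{proof}

\section{Injectivity of the queue operator}\label{sec:inj}

Assume $m_1\ge1$ and fix a site $s$.
For $\tau\in\Sec(\bm')$, let $\tau^{[s]}\in\Sec(\bm)$ be obtained by raising every species in $\tau$ by one
and then placing $m_1$ particles of species $1$ at $s$.
Consider the square submatrix
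\begin{align}\label{Qs}
\QQ_s(\tau,\rho)=\QQ(\tau^{[s]},\rho)\qquad(\tau,\rho\in\Sec(\bm')).
\end{align}
We can now state the first main result.

\begin{theorem}\label{th:inj}
The determinant of $\QQ_s$ divides
\begin{align}\label{prod}
\prod_{j=m_1}^{N_1-1}(t^j-1)^{(L-1)L^{N_2-1}}
\end{align}
in $\Z[t]$.
Consequently, if $t\in\C$ satisfies $t^j\neq1$ for $m_1\le j<N_1$,
then $\QQ_s$ is invertible and $\QQ$ is injective.
\end{theorem}

\begin{example}\label{ex:Qs}
Let $L=2$, $\bm=(m,2)$ and $s=2$.
Order $\Sec(\bm')$ as $(11\,|\,\emptyset)$, $(1\,|\,1)$, $(\emptyset\,|\,11)$. Then
\[
\QQ_2=\begin{pmatrix}
t^{2m} & t^m & 1\\
(1+t)t^m & 1+t^{m+1} & 1+t\\
1&1&1
\end{pmatrix},
\qquad
\det\QQ_2=(t^m-1)^2(t^{m+1}-1).
\]
The product \eqref{prod} is $(t^m-1)^2(t^{m+1}-1)^2$.
\end{example}

If $n=1$, then $\QQ_s=(1)$ and the product \eqref{prod} is empty.
We therefore assume $K=N_2\ge1$ in the rest of this section.

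\subsection{Labelled particles}

Define a square matrix indexed by $[L]^K$ by
\begin{align}\label{Qsw}
Q_s(\bb,\ba)=Q\bigl((b_1,\ldots,b_K,\underbrace{s,\ldots,s}_{m_1}),\ba\bigr).
\end{align}

\begin{lemma}\label{le:det}
The determinant of $Q_s$ equals \eqref{prod}.
\end{lemma}

\begin{proof}
In \eqref{Qw}, the factors with $i>K$ equal $1$, because $s\notin(s,1)$. Hence
\begin{align}\label{Qfac}
Q_s(\bb,\ba)=\prod_{i=1}^K M_{\eta^{(i)}(\bb)}(b_i,a_i),
\qquad
\eta^{(i)}(\bb)=m_1\be_s+\be_{b_{i+1}}+\cdots+\be_{b_K}.
\end{align}
For $1\le i\le K$, introduce the matrix
\[
G_i(\bb,\bc)=M_{\eta^{(i)}(\bb)}(b_i,c_i)\prod_{j\neq i}\delta_{b_j,c_j}
\qquad(\bb,\bc\in[L]^K).
\]
It changes only the $i$th letter.
So the only sequence of intermediate words contributing to $(G_1G_2\cdots G_K)(\bb,\ba)$ is
\[
\bc^{(i)}=(a_1,\ldots,a_i,b_{i+1},\ldots,b_K)\qquad(0\le i\le K).
\]
Since $\eta^{(i)}$ depends only on the letters after the $i$th, we have
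$\eta^{(i)}(\bc^{(i-1)})=\eta^{(i)}(\bb)$.
Thus $G_i(\bc^{(i-1)},\bc^{(i)})$ is the $i$th factor in \eqref{Qfac}, which proves
\begin{align}\label{GG}
Q_s=G_1G_2\cdots G_K .
\end{align}

Now group the words according to their letters in the positions $j\neq i$.
Then $G_i$ is block diagonal with $L^{K-1}$ blocks,
each of the form $M_\eta$ with $|\eta|=m_1+K-i\ge1$.
By Lemma~\ref{le:inv},
\[
\det G_i=(t^{m_1+K-i}-1)^{(L-1)L^{K-1}}.
\]
As $i$ runs from $1$ to $K$, the exponent $m_1+K-i$ runs from $N_1-1$ down to $m_1$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:inj}}

Let $F$ and $\overline F$ be the free $\Z[t]$-modules with bases $[L]^K$ and $\Sec(\bm')$,
and let $\Pi:F\to\overline F$ be the linear extension of $\pi$.
The words projecting to $\tau^{[s]}$ are exactly those of the form
$(b_1,\ldots,b_K,s,\ldots,s)$ with $\pi(b_1,\ldots,b_K)=\tau$.
Therefore Proposition~\ref{pr:lump} gives
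\[
\sum_{\bb\,:\,\pi(\bb)=\tau}Q_s(\bb,\ba)=\QQ_s(\tau,\pi(\ba)),
\qquad\text{that is,}\qquad
\Pi\,Q_s=\QQ_s\,\Pi .
\]
In particular, $Q_s$ preserves $\ker\Pi$.

Choose one representative word in each fibre of $\pi$.
The differences between the remaining words and their representatives form a basis of $\ker\Pi$.
Together with the representatives, they form a basis of $F$.
In this basis $Q_s$ is block triangular, and one of its two diagonal blocks is $\QQ_s$.
Hence $\det\QQ_s$ divides $\det Q_s$, and Lemma~\ref{le:det} finishes the proof. \qed

\section{Reduced partition function}\label{sec:red}

\subsection{Absence of common zeros}

For a compressed $\bm$, set
\begin{align}\label{Dm}
\DD_\bm=\bigcup_{\alpha=1}^{n-1}\{m_\alpha,m_\alpha+1,\ldots,N_\alpha-1\}\subset\Z_{\ge1}.
\end{align}
We call $t\in\C$ \emph{admissible} for $\bm$ if $t^j\neq1$ for all $j\in\DD_\bm$.
Every $t$ that is not a root of unity is admissible.
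This includes every real $t\ge0$ with $t\neq1$.
The second main result is as follows.

\begin{theorem}\label{th:zero}
Let $L\ge1$, let $\bm$ be compressed, and let $t$ be admissible.
For every $x\in\C^L\setminus\{0\}$ there is a configuration $\sigma\in\Sec(\bm)$ with $W_\bm(\sigma)\neq0$.
\end{theorem}

\begin{proof}
Suppose first that $x_1,\ldots,x_L$ are all nonzero.
We use induction on $n$, starting from the empty system, whose only weight is $1$.
The sector $\bm'$ is compressed and $\DD_{\bm'}\subseteq\DD_\bm$.
So the vector $(W_{\bm'}(\rho))_{\rho\in\Sec(\bm')}$ is nonzero by the induction hypothesis.
From \eqref{rec} and \eqref{Qs},
\[
W_\bm(\tau^{[s]})=x_s^{m_1}\,x^{\tau}\sum_{\rho\in\Sec(\bm')}\QQ_s(\tau,\rho)\,W_{\bm'}(\rho)
\qquad(\tau\in\Sec(\bm')).
\]
The matrix $\QQ_s$ is invertible by Theorem~\ref{th:inj}, and the monomial in front is nonzero.
Hence $W_\bm(\tau^{[s]})\neq0$ for some $\tau$.

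In general, let $J=\{i\mid x_i\neq0\}$, which is nonempty.
Only tableaux with all entries in $J$ contribute to \eqref{W}.
The definition of a queue inversion involves only the relative order of the entries.
Therefore, for a configuration $\sigma$ supported on $J$, the value of $W_\bm(\sigma)$ is the
corresponding weight on a ring of $|J|$ sites with inhomogeneities $(x_i)_{i\in J}$.
The first part of the proof applies to that ring.
\end{proof}

\subsection{Proof of the conjecture}

The third main result contains Conjecture~\ref{conj} as the case in which no $m_\alpha$ vanishes.
For an arbitrary $\bm$, let $\bm^c$ be the compressed sector obtained by deleting the zero entries.

\begin{theorem}\label{th:red}
Let $L\ge2$. Up to units,
\begin{align}\label{gcd}
\gcd_{\sigma\in\Sec(\bm)}W_\bm(\sigma)=\prod_{\alpha\,:\,m_\alpha=0}R_{N_\alpha}
\end{align}
in each of the following rings:
\begin{enumerate}[label=\textup{(\roman*)}]
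\item $\C[x_1,\ldots,x_L]$, for any fixed $t$ that is admissible for $\bm^c$;
\item $\Z[t,x_1,\ldots,x_L]$.
\end{enumerate}
In both cases, the least common denominator of the stationary probabilities is
\begin{align}\label{lcd}
Z_{\bm^c}=\prod_{\alpha\,:\,m_\alpha\ge1}R_{N_\alpha}.
\end{align}
\end{theorem}

\begin{proof}
Assume first that $\bm$ is compressed.
Let $\sigma_0$ be the configuration with all particles at the site $1$.
The tableau filled with $1$'s has no queue inversion.
So the coefficient of $x_1^{|\lambda|}$ in $W_\bm(\sigma_0)$ is $1$.
In particular, $W_\bm(\sigma_0)$ is a nonzero homogeneous polynomial in $x$ for every value of $t$.
Any common divisor $g$ of the weights is therefore homogeneous in $x$, say of degree $d$.

(i) If $d\ge1$, then $g$ vanishes at some point of $\C^L\setminus\{0\}$, because $L\ge2$.
This contradicts Theorem~\ref{th:zero}. Hence $g$ is a constant.

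(ii) The coefficient of $x_1^d$ in $g$ divides $1$ in $\Z[t]$, so it is $\pm1$.
Thus $g|_{t=0}$ is a nonzero homogeneous polynomial of degree $d$ that divides all the weights at $t=0$.
Since $t=0$ is admissible, (i) gives $d=0$. Hence $g=\pm1$.

Now let $\bm$ be arbitrary.
Deleting absent species identifies $\Sec(\bm)$ with $\Sec(\bm^c)$ and does not change the rates \eqref{rate}.
By Theorem~\ref{th:amm}, we have $W_\bm(\sigma)/Z_\bm=W_{\bm^c}(\sigma)/Z_{\bm^c}$
for all positive $t$ and $x$, and hence identically.
The numbers \eqref{Na} for $\bm^c$ are the $N_\alpha$ with $m_\alpha\ge1$.
Proposition~\ref{pr:Z} now gives the product formula \eqref{lcd} and
\[
W_\bm(\sigma)=W_{\bm^c}(\sigma)\prod_{\alpha\,:\,m_\alpha=0}R_{N_\alpha}.
\]
The weights $W_{\bm^c}(\sigma)$ are coprime by the compressed case, so \eqref{gcd} follows.
\end{proof}

\begin{remark}\label{re:t1}
The value $t=1$ has to be excluded. There \eqref{W} gives
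\[
W_\bm(\sigma)=\#\pi^{-1}(\sigma)\;x^\sigma\,(x_1+\cdots+x_L)^{N_2+\cdots+N_n}.
\]
For a compressed sector with $n\ge2$ and $L\ge2$, the partition function at a fixed $t\ge0$
is thus reduced in $\C[x_1,\ldots,x_L]$ if and only if $t\neq1$.
\end{remark}

\begin{remark}\label{re:short}
When $L\ge3$ and $t$ is an indeterminate, Conjecture~\ref{conj} can also be seen as follows.
The particles of species at least $\alpha$ form a one-species TAZRP \cite[Sec.~2]{AMM24}.
They are all at the site $1$ with probability $x_1^{N_\alpha}/R_{N_\alpha}$,
so $R_{N_\alpha}$ divides every common denominator.
At $t=0$, $R_N$ is the complete symmetric polynomial of degree $N$,
which is irreducible in three or more variables \cite{DZ09}.
Hence the $R_{N_\alpha}$ are distinct irreducible polynomials.

This argument breaks down for $L=2$, where $x_1+x_2$ divides $R_N$ for every odd $N$.
The double pole in Example~\ref{ex:211} is not visible in any one-species projection.
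Nor does the argument give Theorem~\ref{th:zero} for $L\ge3$,
since the projective hypersurfaces $R_{N_\alpha}=0$ then meet one another.
\end{remark}

\subsection{Specialized rates}

Coprime polynomials in several variables may acquire a common factor when the variables are specialized.
Theorem~\ref{th:zero} controls this for the stationary weights.

\begin{corollary}\label{cor:spec}
Let $\bm$ be compressed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $t$ be admissible, and let $x_1(\xi),\ldots,x_L(\xi)\in\C[\xi]$ have no common zero.
Then the weights at $x=x(\xi)$ are coprime in $\C[\xi]$.
\item Fix $x\in\C^L\setminus\{0\}$, and regard the weights as polynomials in $t$.
Every common zero is a $j$th root of unity for some $j\in\DD_\bm$.
\end{enumerate}
\end{corollary}

\begin{proof}
A common zero in (i), or a common zero in (ii) of any other kind,
would contradict Theorem~\ref{th:zero}.
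\end{proof}

For instance, consider a ring with one defect site, $x=(\xi,1,\ldots,1)$, at a fixed $t\ge0$ with $t\neq1$.
By (i), the least common denominator in $\xi$ is
\[
\prod_{\alpha=1}^n R_{N_\alpha}(\xi,1,\ldots,1;t).
\]
Each of its zeros is therefore a pole of some stationary probability, with the full multiplicity.
For the homogeneous ring, (ii) shows that the least common denominator in $t$ differs from
$\prod_{\alpha}R_{N_\alpha}(1,\ldots,1;t)$ at most by a constant and by cyclotomic factors.

\end{document}
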